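\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Moduli spaces of sheaves and extensions]{Irreducible symplectic moduli spaces of sheaves via extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D20, 14J42, 14J60}
\keywords{moduli spaces of sheaves, reflexive forms, irreducible symplectic varieties}

\begin{abstract}
We give a short proof of the theorem of Perego and Rapagnetta producing irreducible symplectic varieties from sheaves on K3 and Abelian surfaces. It is an induction on the divisibility of the Mukai vector, in which the surface stays fixed.
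\end{abstract}

\maketitle

\section{Introduction and main results}

A \textit{reflexive form} on a normal complex variety $X$ is a regular differential form on its smooth locus. One calls $X$ a \textit{symplectic variety} if its smooth locus carries a symplectic form $\sigma$ which extends regularly to a resolution. The singularities of $X$ are then canonical (see \cite{B2}). A \textit{quasi-\'etale cover} of $X$ is a finite surjective morphism $Y\to X$, \'etale in codimension one, with $Y$ normal and irreducible. The following notion comes from \cite{GKP}.

\begin{defn}
A projective symplectic variety $(X,\sigma)$ is \textit{irreducible symplectic} if, on each of its quasi-\'etale covers, every reflexive form is a polynomial in the pull-back of $\sigma$.
\end{defn}

These are the symplectic factors in the singular Bogomolov decomposition. Projective irreducible symplectic manifolds are examples, by Proposition 3 of \cite{B1}. Perego and Rapagnetta showed in \cite{PR} that moduli spaces of sheaves give singular examples of arbitrarily large dimension. Our purpose is to give a simpler proof of their theorem.

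\subsection{Notation and main results of the paper}

Let $S$ be a projective K3 surface or an Abelian surface. Let $v=(v_0,v_1,v_2)\in H^{2*}(S,\mathbb{Z})$ be a Mukai vector, with $v_1\in NS(S)$ and either $v_0>0$, or $v_0=0$ and $v_1$ effective. For $m,k\geq1$, we say that $v$ has \textit{type} $(m,k)$ if $v=mw$ with $w$ primitive and $w^2=2k$.

Given a polarization $H$, the \textit{slope} of a pure sheaf is $c_1\cdot H/\rk$ in dimension two and $\chi/(c_1\cdot H)$ in dimension one. As in \cite{PR}, we call $H$ \textit{general with respect to} $v$ if the following holds whenever $E$ is slope-semistable with Mukai vector $v$ and $0\neq F\subseteq E$ has the same slope: $c_1(F)/\rk F=c_1(E)/\rk E$ if $v_0>0$, and $v(F)\in\mathbb{Q}v$ if $v_0=0$.

We write $M_v(S,H)$ for the moduli space of Gieseker semistable sheaves. When $S$ is Abelian, Yoshioka's fibration $a:M_v(S,H)\to S\times\widehat S$ is
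$$a(E)=\big(\det\widehat E\otimes\det\widehat E_0^{-1},\ \det E\otimes\det E_0^{-1}\big),$$
where $\widehat E$ is the Fourier transform of $E$ and $E_0$ is a base point. Its fibers are isomorphic to each other, and $K_v(S,H)$ denotes the fiber over $0$.

\begin{thm}[Perego--Rapagnetta]\label{thm:main}
Let $v$ be a Mukai vector of type $(m,k)$ on $S$, and let $H$ be general with respect to $v$.
\begin{enumerate}
\item For a K3 surface $S$, the variety $M_v(S,H)$ is irreducible symplectic.
\item For an Abelian surface $S$ and $(m,k)\neq(1,1)$, the variety $K_v(S,H)$ is irreducible symplectic.
\end{enumerate}
\end{thm}

The proof in \cite{PR} first connects all moduli spaces of a given type, through locally trivial deformations and Fourier--Mukai transforms which must be shown to preserve semistability. On one special moduli space it then computes the fundamental group of the smooth locus and the reflexive forms. The type $(2,1)$ requires in addition the global geometry of O'Grady's manifolds (\cite{OG2}, \cite{PR1}, \cite{MRS}). Among later works, \cite{Sa} extends the theorem to Kuznetsov components by reducing to \cite{PR}, and \cite{LLX} gives a criterion for irreducibility which needs a Lagrangian fibration and the decomposition theorem.

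We use none of this. We start from the facts which are also the starting point of \cite{PR}: the moduli spaces are symplectic varieties, and the theorem is classical for $m=1$. They are stated in section \ref{sec:known}.

The idea is as follows. Let $R$ be the algebra of reflexive forms on any quasi-\'etale cover, of dimension $2n$. By duality every nonzero ideal of $R$ contains $\sigma^n$. So it is enough to find one homomorphism $R\to\C[x]/(x^{n+1})$ sending $\sigma$ to $x$. The extensions of a sheaf $G$ of Mukai vector $(m-1)w$ by a sheaf $F$ of Mukai vector $w$ form a projective bundle, along which each form has a leading term. We evaluate this term at a pair $(F,G)$ with $F\subseteq G$. The bundle degenerates there, and this forces the value to be a polynomial in the symplectic form.

Section 2 constructs the bundle, section 3 defines the leading term, and section 4 carries out the induction.

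\begin{oss}
Several ingredients are borrowed. The duality is due to Greb, Kebekus and Peternell \cite{GKP}. Coisotropic projective bundles in symplectic manifolds were studied by Mukai \cite{Mu}, and bundles of extensions appear in O'Grady's resolution \cite{OG2}. The singularity of the relative $\Ext^1$ sheaf along the diagonal was exploited by Markman \cite{Ma}, and the complex computing it is used, following Mukai, in section 4 of \cite{KLS}. Proposition \ref{prop:leading} is in essence a computation with Atiyah's class \cite{At}. The count in Lemma \ref{lem:simple} is of a standard kind (compare \cite{Y1}).
\end{oss}

\begin{oss}
The deformation equivalence and the fundamental groups obtained in \cite{PR} are of independent interest. We bypass these results and do not reprove them.
\end{oss}

\section{Moduli spaces of simple sheaves}

After fixing the polarization in section 2.1 and recalling known results in section 2.2, we enlarge the stable locus in section 2.3 by allowing simple semistable sheaves. The bundle of extensions, studied in section 2.4, maps to this larger space.

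\subsection{General and generic polarizations}

If $v_0>0$ or $v_2\neq0$, the vector $v$ determines a locally finite set of hyperplanes in the ample cone, called walls. Semistability is constant on each chamber of their complement, and there all Jordan--H\"older factors have Mukai vector proportional to $v$ (see section 4.C of \cite{HL} and section 1.4 of \cite{Y2}).

\begin{lem}\label{lem:generic}
It suffices to prove Theorem \ref{thm:main} when $(v_0,v_2)\neq(0,0)$ and $H$ lies on no wall for $w,2w,\dots,mw$.
\end{lem}

\begin{proof}
Twisting by $H$ preserves semistability and generality. It also respects the fibers of $a$: two sheaves with equal Mukai vector and determinant differ in the Grothendieck group by a $0$-cycle, which twisting does not change. This gives the first condition.

Choose a rational ample class $H'$ such that $H_t=(1-t)H+tH'$ avoids all the walls for $0<t\leq1$, and fix a pure sheaf $E$ with $v(E)=v$. The comparison of slopes is linear in $t$. By Grothendieck's lemma (Lemma 1.7.9 of \cite{HL}) for $H$ and $H'$, the saturated subsheaves whose slope is at least that of $E$ for some $H_t$ have finitely many Mukai vectors. Hence all strict inequalities between the slope of a saturated subsheaf and that of $E$ persist from $t=0$ to small $t>0$. If $E$ is slope-semistable for $H$, equalities of slopes persist too, by generality, and in that case the comparison of reduced Hilbert polynomials does not involve $t$. So $E$ is $H$-semistable if and only if it is $H_t$-semistable for small $t>0$, that is, $H'$-semistable. Thus $M_v(S,H)=M_v(S,H')$.
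\end{proof}

We keep these assumptions from now on.

\subsection{Known results}\label{sec:known}

To treat both kinds of surfaces together, put $A=S\times\widehat S$ if $S$ is Abelian and $A=0$ if $S$ is K3. For $1\leq j\leq m$ let
$$M_j=M_{jw}(S,H),\qquad X_j=a^{-1}(0)\subseteq M_j,$$
where $a:M_j\to A$, and let $X_j^s$ be the stable locus of $X_j$. The theorem says that $X_m$ is irreducible symplectic; we agree that a point is irreducible symplectic. We take $F_0^{\oplus j}$ as base point of $M_j$, for a fixed $F_0\in M_1$, so that $a$ is additive in exact sequences.

\begin{enumerate}
\item[(a)] Simple sheaves with Mukai vector $jw$ form a smooth algebraic space of dimension $2kj^2+2$, possibly not separated, with a universal family \'etale locally. The Yoneda pairing defines a symplectic form $\sigma$ on it (\cite{AK}, \cite{Mu}).
\item[(b)] The group $A$ acts on sheaves by translations and twists, and there is an isogeny $\varphi:A\to A$ such that, for $E\in M_j$,
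\begin{equation}\label{eq:action}
a(t\cdot E)=a(E)+j\varphi(t).
\end{equation}
In particular $A\times X_j\to M_j$ is a finite \'etale cover (section 4 of \cite{Y2}).
\item[(c)] $X_j$ is a nonempty, irreducible, normal projective variety with smooth locus $X_j^s$, and $(X_j,\sigma)$ is symplectic. For $M_j$ see Theorem 4.4 and Theorem A of \cite{KLS}, and \cite{LS} for type $(2,1)$. For the passage to $X_j$ see (b), Remark A.1 of \cite{PR2} and Lemma \ref{lem:simple} below.
\item[(d)] $X_1$ is an irreducible symplectic manifold or a point (\cite{OG1}, \cite{Y2}, \cite{Y3}; see also section 2.4 of \cite{KLS}).
\end{enumerate}

On a smooth space, forms and finite \'etale covers extend across closed subsets of codimension at least two, and quasi-\'etale covers are \'etale (Hartogs and Zariski--Nagata). These facts are \'etale local, so separatedness plays no role. A \textit{ball} will mean a small analytic ball in an \'etale chart.

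\subsection{Simple semistable sheaves}

Let $M_j^+$ be the space of simple semistable sheaves with Mukai vector $jw$, and let $X_j^+\subseteq M_j^+$ be the fiber of $a$ over $0$. It contains $X_j^s$ as an open subset.

\begin{lem}\label{lem:simple}
The space $X_j^+$ is smooth and $\sigma$ is symplectic on it. The subset $X_j^s$ is dense, and its complement has codimension at least two unless $(j,k)=(2,1)$.
\end{lem}

\begin{proof}
Only the Abelian case of the first statement needs proof. The differential of $\det$ is the trace, whose kernel is the $\sigma$-orthogonal of the infinitesimal twists. The Fourier transform respects the Yoneda pairing and turns translations into twists. Hence $\ker da$ is the orthogonal of the tangent space to the $A$-orbit. By (\ref{eq:action}), $a$ is smooth and these two subspaces are complementary, so $\ker da$ is symplectic.

By (\ref{eq:action}) again, we may compute codimensions in $M_j^+$. We count dimensions of stacks. Consider sheaves with a Jordan--H\"older filtration $E_\bullet$ whose factors $F_1,\dots,F_s$, with $s\geq2$, have Mukai vectors $m_iw$ and fall into $s-d$ isomorphism classes in a fixed way. Put $\mu=\sum_{i<l}m_im_l$, and let $q$ be the number of pairs $i<l$ with $F_i\simeq F_l$. Then $s-1\leq\mu$ and $q\leq\mu$. The factors depend on at most $\sum(2km_i^2+1)-4d$ parameters. The $l$-th extension adds
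$$\ext^1(F_l,E_{l-1})-\hom(F_l,E_{l-1})=(v(F_l),v(E_{l-1}))+\hom(E_{l-1},F_l),$$
and these numbers sum to at most $2k\mu+q$. The stack of simple sheaves has dimension $2kj^2+1$, so the codimension is at least
$$2k\mu-(s-1)-q+4d.$$
If $d>0$ this is at least $4$. If $d=0$ then $q=0$ and it is at least $(2k-1)\mu$, which is positive and equals $1$ only for $(j,k)=(2,1)$.
\end{proof}

\subsection{The bundle of extensions}\label{sec:ext}

Let $m\geq2$ and $Q=M_1\times M_{m-1}^+$. We consider
\begin{align*}
\overline B&=\{(F,G)\in Q\mid a(F)+a(G)=0\},\\
B&=\{(F,G)\in\overline B\mid \Hom(F,G)=\Hom(G,F)=0\},\\
Z_Q&=\{(F,G)\in Q\mid\Hom(F,G)\neq0\},\qquad Z=Z_Q\cap\overline B,
\end{align*}
the last two with their reduced structures. For a K3 surface, $\overline B=Q$ and $Z=Z_Q$. In general, (\ref{eq:action}) shows that the diagonal action $A\times\overline B\to Q$ and the map
\begin{equation}\label{eq:product}
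X_1\times X_{m-1}^+\times A\longrightarrow\overline B,\qquad (F,G,t)\mapsto\big(((m-1)t)\cdot F,\ (-t)\cdot G\big),
\end{equation}
are finite \'etale covers. In particular $\overline B$ is smooth and irreducible.

If $\Hom(F,G)$ or $\Hom(G,F)$ is nonzero, then $F$ is one of the finitely many Jordan--H\"older factors of $G$. The locus of such pairs is $A$-invariant and has codimension at least $\dim M_1\geq4$ in $Q$. So $\overline B\setminus B$ has codimension at least $4$.

On $B$ the space $\Ext^1(G,F)$ has constant dimension $r+1:=2k(m-1)\geq2$. Its lines form an \'etale locally trivial $\PP^r$-bundle $\pi:P\to B$.

\begin{lem}\label{lem:P}
The middle term of an extension defines a morphism $P\to X_m^+$ whose differential is everywhere injective, of corank $r$. Moreover $Z$ is not empty.
\end{lem}

\begin{proof}
Let $0\to F\to E\to G\to0$ be a point of $P$. Then $E$ is semistable and $a(E)=0$. An endomorphism of $E$ preserves $F$, as $\Hom(F,G)=0$. It acts on $F$ and $G$ by scalars, which agree because the sequence does not split. As $\Hom(G,F)=0$, it is itself a scalar. So $E$ is simple.

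A tangent vector to $P$ along which $E$ is constant comes from a first order deformation of the subsheaf $F\subset E$. This lies in $\Hom(F,G)=0$, so the differential is injective. By (a) we have $\dim X_m^+=\dim B+2r$, which gives the corank.

For $m=2$ the locus $Z_Q$ is the diagonal. For $m>2$, what we have just proved, applied to $m-1$, gives a sheaf in $M_{m-1}^+$ with a subsheaf in $M_1$. Finally, every $A$-orbit in $Q$ meets $\overline B$.
\end{proof}

The next lemma says in which sense $P$ degenerates along $Z$.

\begin{lem}\label{lem:tangent}
Let $\Delta$ be a ball around a point of $Z$ in $\overline B$, and let $U=\Delta\cap B$. If a holomorphic vector field $\theta$ on $\Delta$ lifts to $P|_U$, then it is tangent to $Z$. In particular $P|_U$ is not a trivial bundle.
\end{lem}

\begin{proof}
On $\Delta$ there is a complex $C^0\to C^1\to C^2$ of trivial vector bundles whose fibers compute $\Ext^\bullet(G,F)$. By Serre duality, the cokernel $\mathcal{E}$ of the second map has support $Z\cap\Delta$. On $U$ we have exact sequences of vector bundles
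$$0\to K\to C^1\to C^2\to0,\qquad 0\to C^0\to K\to V\to0,$$
with $P|_U=\PP(V)$. Since $\Delta\setminus U$ has codimension at least $4$, we have $H^i(U,\cO)=H^i(\Delta,\cO)$ for $i\leq2$ (see \cite{Sch}). Therefore, as $\cO(\Delta)$-modules,
$$H^1(U,V)\simeq H^1(U,K)\simeq H^0(\Delta,\mathcal{E}).$$

By the Euler sequence and $H^1(U,\cO)=0$, a lift of $\theta$ to $\PP(V)$ comes from a linear vector field on $V$. Equivalently, it comes from a $\C$-linear map $\nabla:V\to V$ with $\nabla(fs)=\theta(f)s+f\nabla s$. This map acts on $H^1(U,V)$ with the same Leibniz rule. So if $f$ annihilates $H^0(\Delta,\mathcal{E})$, then so does $\theta(f)$. Thus $\theta$ preserves an ideal with zero set $Z\cap\Delta$, and its local flow preserves $Z$.

If $P|_U$ were trivial, every vector field would lift, and $Z$ would be tangent to every direction.
\end{proof}

\section{Forms along projective bundles}

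The two results of this section do not involve sheaves on $S$.

\subsection{Duality for reflexive forms}

The following is contained in section 6 of \cite{GKP}. We recall the argument.

\begin{lem}\label{lem:duality}
Let $Y$ be a quasi-\'etale cover of a projective symplectic variety $(X,\sigma)$ of dimension $2n$, and let $R$ be its algebra of reflexive forms.
\begin{enumerate}
\item The elements of $R$ are regular on every smooth algebraic space birational to $Y$.
\item The product $R^p\times R^{2n-p}\to R^{2n}=\C\sigma^n$ is a perfect pairing.
\item If there is a homomorphism of graded algebras $R\to\C[x]/(x^{n+1})$, with $\deg x=2$, sending $\sigma$ to $x$, then $R=\C[\sigma]$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $Y$ has trivial canonical sheaf and is klt, so its singularities are rational and Cohen--Macaulay (5.20 and 5.22 of \cite{KM}). Let $\widetilde Y$ be a projective resolution. By Theorem 1.4 of \cite{GKKP}, reflexive forms on a klt variety extend to a resolution, so $R=H^0(\widetilde Y,\Omega^\bullet)$. A rational map from a smooth space to $\widetilde Y$ is defined in codimension one, which gives (1).

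Complex conjugation identifies the ring $R$ with $H^\bullet(\widetilde Y,\cO)=H^\bullet(Y,\cO)$, so (2) is Serre duality on $Y$. By (2), a nonzero graded ideal contains $\sigma^n$. Hence the homomorphism in (3) is injective.
\end{proof}

\subsection{Leading terms}

Let $(W,\sigma)$ be a smooth symplectic algebraic space. Let $\pi:P\to B$ be any $\PP^r$-bundle over a smooth base, with $r\geq1$, and let $P\to W$ be a morphism whose differential is everywhere injective, of corank $r$. We write $\Omega_W^\bullet|_P$ for the pull-back of the vector bundle $\Omega^\bullet_W$.

Since $\PP^r$ has no forms of positive degree, $\sigma$ pulls back on $P$ to $\pi^*\sigma_B$ for a $2$-form $\sigma_B$ on $B$. So the relative tangent bundle $T_\pi$ is orthogonal to $T_P$, and comparing ranks gives $T_P=T_\pi^\perp$. Thus $\sigma_B$ is nondegenerate, and $\sigma$ identifies the normal bundle $N$ with $T_\pi^*$. The graded bundle
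$$\mathbb{T}=T_\pi\oplus\pi^*T_B\oplus N$$
of the filtration $T_\pi\subseteq T_P\subseteq T_W|_P$ carries the symplectic form $\sigma_B+\tau$, where $\tau$ pairs $T_\pi$ with $N$. For $y\in\mathbb{T}$ we write $y^\flat=\iota_y(\sigma_B+\tau)$.

To a section $\gamma$ of $\Omega_B^\bullet[\tau]/(\tau^{r+1})$ we attach the bundle map
$$D_\gamma:T_B\longrightarrow\Omega_B^\bullet[\tau]/(\tau^r),\qquad D_\gamma(u)=\iota_u\gamma-u^\flat\wedge\frac{\partial\gamma}{\partial\tau}.$$
Its meaning is as follows. For $u,e$ in a fiber of $\mathbb{T}$, let $h_{u,e}\in\mathfrak{sp}(\mathbb{T})$ be the map $y\mapsto u^\flat(y)e+e^\flat(y)u$. It acts on forms by the derivation $h_{u,e}^*=u^\flat\wedge\iota_e+e^\flat\wedge\iota_u$. Hence
\begin{equation}\label{eq:h}
h_{u,e}^*\gamma=e^\flat\wedge D_\gamma(u)\qquad\text{for }u\in T_B,\ e\in T_\pi\oplus N.
\end{equation}

\begin{oss}\label{oss:invariant}
If $D_\gamma$ vanishes at a point, then at that point $\gamma$ is a polynomial in $\sigma_B+\tau$. Indeed $\gamma$ is killed by $\mathfrak{sp}(T_\pi\oplus N)$ and by the $h_{u,e}$ in (\ref{eq:h}). It is then killed by $[h_{u,e},h_{u,e'}]$, which is a nonzero multiple of $h_{u,u}$ when $\tau(e,e')\neq0$. These elements span $\mathfrak{sp}(\mathbb{T})$, whose invariant forms are the polynomials in the symplectic form. This is linear algebra, valid for any symplectic vector space in place of the fiber of $T_B$.
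\end{oss}

\begin{prop}\label{prop:leading}
There is a homomorphism of graded algebras
$$\gr:H^0(P,\Omega_W^\bullet|_P)\longrightarrow H^0(B,\Omega_B^\bullet)[\tau]/(\tau^{r+1})$$
with $\gr\sigma=\sigma_B+\tau$ and the following property. Let $\gamma=\gr\alpha$, and let $\lambda$ be a holomorphic linear functional on the bundle $\Omega_B^\bullet[\tau]/(\tau^r)$ over an analytic open set $U$. Then the vector field $\theta_\lambda$ on $U$ defined by
$$\sigma_B(u,\theta_\lambda)=\lambda(D_\gamma(u))\quad\text{for all }u$$
lifts to $P|_U$.
\end{prop}

\begin{proof}
\textit{Step 1: the homomorphism.} Give weights $1,0,-1$ to $N^*$, $\pi^*\Omega_B$ and $\Omega_\pi=T_\pi^*$. This defines a decreasing multiplicative filtration of $\Omega_W^\bullet|_P$. As $N^*\simeq T_\pi$, its graded piece of weight $d$ is
$$\bigoplus_{i-j=d}\pi^*\Omega_B^\bullet\otimes\mathcal{H}om(\Omega_\pi^i,\Omega_\pi^j),\qquad 0\leq i,j\leq r.$$
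On $\PP^r$, the space $\Hom(\Omega^i(i),\Omega^j(j))$ is $0$ for $i<j$ and $\C$ for $i=j$ (see \cite{Bei}). The same then holds for $\Hom(\Omega^i,\Omega^j)$. So the pieces of negative weight have no sections, and every global section $\alpha$ has weight at least $0$. We let $\gr\alpha$ be its part of weight $0$. The identity of $\Omega_\pi^j$ is a nonzero multiple of $\tau^j$, so $\gr\alpha$ lies in the stated algebra. Clearly $\gr$ is multiplicative and $\gr\sigma=\sigma_B+\tau$.

\textit{Step 2: the lift.} It comes from the part of weight $1$. Fix $p\in P$ over $b\in U$, and a linear section $s:T_bB\to T_pP$ of $d\pi$. Choosing a Lagrangian complement to $T_\pi$ in $s(T_bB)^\perp$, we extend $s$ to a symplectic isomorphism $g:\mathbb{T}_p\to T_W|_p$ which splits the filtration. Write
$$g^*\alpha=\gamma+\alpha_s+(\text{terms of weight}\geq2),$$
with $\alpha_s$ of weight $1$. Any other symplectic splitting is $g\circ\exp(h+h')$. Here $h$ is a sum of elements $h_{u,e}$ with $u\in T_bB$ and $e\in T_\pi$, each of which adds $u^\flat\otimes e$ to $s$. The term $h'$ is a sum of elements $h_{e,e'}$ with $e,e'\in T_\pi$, which leave $s$ unchanged and raise weights by $2$. So $\alpha_s$ depends only on $s$, and by (\ref{eq:h})
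$$\alpha_{s+u^\flat\otimes e}=\alpha_s+e^\flat\wedge D_\gamma(u).$$

The map $e\otimes\tau^j\mapsto e^\flat\wedge\tau^j$ embeds $T_\pi\otimes\C[\tau]/(\tau^r)$ in the exterior algebra of $(T_\pi\oplus N)^*$. Choose once and for all a $GL_r$-equivariant left inverse. Tensoring with the identity of $\pi^*\Omega_B^\bullet$, it defines a bundle map $\rho$ with $\rho(e^\flat\wedge\delta)=e\otimes\delta$ for $\delta\in\Omega_B^\bullet[\tau]/(\tau^r)$. Put $c(s)=(\mathrm{id}\otimes\lambda)\rho(\alpha_s)\in T_\pi$.

When $u^\flat\otimes e$ is added to $s$, both $s(\theta_\lambda)$ and $c(s)$ increase by $\lambda(D_\gamma(u))e$. Therefore
$$s(\theta_\lambda)-c(s)\in T_pP$$
does not depend on $s$. It projects to $\theta_\lambda$, and it is holomorphic in $p$ because $g$ can locally be chosen holomorphically.
\end{proof}

\section{The moduli spaces are irreducible symplectic}

We return to the bundle $P\to B$ of section \ref{sec:ext}, and put $2n=\dim X_m$. In section 4.1 we construct the homomorphism required by Lemma \ref{lem:duality}, and in section 4.2 we conclude.

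\subsection{Evaluation at a point of $Z$}

\begin{prop}\label{prop:key}
Let $m\geq2$ and suppose that $X_{m-1}$ is irreducible symplectic. For every connected finite \'etale cover $P'\to P$ there is a homomorphism of graded algebras
$$H^0(P',\Omega^\bullet_{X_m^+}|_{P'})\longrightarrow\C[x]/(x^{n+1})$$
sending $\sigma$ to $x$.
\end{prop}

\begin{proof}
As $\PP^r$ is simply connected, $P'$ is pulled back from a cover $B'\to B$. This extends to a finite \'etale cover $\overline B'\to\overline B$. We may pass to a further cover, so we assume that it factors through (\ref{eq:product}).

By Lemma \ref{lem:P}, Proposition \ref{prop:leading} applies to $P'\to B'$ and $W=X_m^+$. Let $\gamma=\gr\alpha$. Both $\gamma$ and $\sigma_B$ extend to $\overline B'$, and $\sigma_B$ stays nondegenerate, since it could only degenerate along a divisor.

The projection $Z_Q\to M^+_{m-1}$ has finite fibers. So at a general point $z$, the space $Z_Q$ is smooth and this projection has injective differential. Moving $z$ by $A$, we take $z\in Z$. We lift $z$ to $\overline B'$ and identify balls around the two points. We will show that $D_\gamma$ vanishes at $z$. By Remark \ref{oss:invariant}, the map $\alpha\mapsto(\gr\alpha)(z)$ then takes values in $\C[\sigma_B+\tau]\simeq\C[x]/(x^{n+1})$, as required.

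\textit{Step 1: invariance.} The product (\ref{eq:product}) gives a decomposition $T_z\overline B=T_1\oplus T_2\oplus T_3$. Let $\Gamma=Sp(T_1)\times Sp(T_2)$. We claim that the value at $z$ of every regular form on $\overline B'$ is $\Gamma$-invariant.

This condition makes sense at every point and is closed, so it suffices to check it over $X_1\times X_{m-1}^s\times A$. Fix a point in $X_1\times A$ and expand the form in a basis of the exterior algebra of the cotangent space at that point. The coefficients are regular forms on a finite \'etale cover of $X_{m-1}^s$. On each component they are reflexive forms on a quasi-\'etale cover of $X_{m-1}$, hence polynomials in its symplectic form. This gives the invariance under the second factor of $\Gamma$. The first factor is treated in the same way, using (d).

\textit{Step 2: tangency.} Let $\Theta\subseteq T_z\overline B$ be the $\sigma_B$-orthogonal of $\ker D_\gamma(z)$. By Step 1, applied to $\sigma_B$ and to the coefficients of $\gamma$, it is $\Gamma$-invariant. So $\Theta=\bigoplus_i(\Theta\cap T_i)$, and $\Theta\cap T_2$ is $0$ or $T_2$.

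On the other hand, $\Theta$ consists of the values $\theta_\lambda(z)$, for $\lambda$ defined on a ball around $z$. By Proposition \ref{prop:leading} and Lemma \ref{lem:tangent} we get $\Theta\subseteq T_zZ_Q$.

\textit{Step 3: we have $\Theta=0$.} By the choice of $z$, no nonzero vector of $T_zZ_Q$ is tangent to the factor $M_1$. Hence $\Theta\cap T_1=0$.

In terms of the infinitesimal action of $A\times A$ on $Q$, the space $T_3$ consists of the vectors $((m-1)t,-t)$, while $T_zZ_Q$ contains all $(t,t)$. The sum $(mt,0)$ is tangent to $M_1$. Hence $\Theta\cap T_3=0$.

If $m=2$, then $Z_Q$ is the diagonal, so $\Theta\cap T_2=0$. If $m>2$ and $T_2\subseteq\Theta$, then $T_2$ and the vectors $(t,t)$ show that $Z_Q\to M_{m-1}^+$ is a submersion at $z$. But its image contains no stable sheaf, contradicting Lemma \ref{lem:simple}. So $\Theta=0$, which means that $D_\gamma(z)=0$.
\end{proof}

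\subsection{The proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:generic} we have to show that $X_m$ is irreducible symplectic. We argue by induction on $m$, the case $m=1$ being (d). Let $m\geq2$, let $Y\to X_m$ be a quasi-\'etale cover, and let $R$ be its algebra of reflexive forms. Pull-back of forms is injective, so we may assume that the cover is Galois. It is \'etale over $X_m^s$. Let $Y^+\to X_m^+$ be the normalization of $X_m^+$ in the function field of $Y$.

\subsubsection{The case $(m,k)\neq(2,1)$}

By Lemma \ref{lem:simple}, the map $Y^+\to X_m^+$ is \'etale. A connected component $P'$ of $P\times_{X_m^+}Y^+$ is a finite \'etale cover of $P$. The elements of $R$ are regular on $Y^+$, so they restrict to sections of $\Omega^\bullet_{X_m^+}|_{P'}$. Proposition \ref{prop:key} and Lemma \ref{lem:duality}(3) give $R=\C[\sigma]$.

\subsubsection{The case $(m,k)=(2,1)$}

Here $r=1$, and the cover may ramify along $P$. A strictly semistable sheaf in $X_2^+$ is simple, so it is a nonsplit extension of two nonisomorphic sheaves of $M_1$, in a unique way. Thus $P$ is the relative Quot scheme of quotients with Mukai vector $w$, and $P\to X_2^+$ is proper and injective. By Lemma \ref{lem:P} it embeds $P$ as the smooth divisor $X_2^+\setminus X_2^s$.

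It follows that $Y^+$ is smooth. Along a component $P'$ of the reduced preimage of $P$, the cover has the local form $(y,t)\mapsto(y,t^d)$, and $P'\to P$ is finite \'etale. If $L$ is the normal bundle of $P'$, then $L^d$ is the pull-back of $N\simeq T_\pi^*$, which has degree $-2$ on the fibers. So $d\leq2$. The elements of $R$ are regular on $Y^+$ by Lemma \ref{lem:duality}(1), and if $d=1$ we conclude as before.

Suppose that $d=2$. The Galois involution fixing $P'$ splits $R$ into eigenspaces $R_+\oplus R_-$. As $\sigma$ is invariant, the pairing of Lemma \ref{lem:duality} is perfect on each of them. The forms in $R_+$ descend to the quotient of $Y^+$ by the involution, which is \'etale over $X_2^+$ along $P'$. So the previous argument gives $R_+=\C[\sigma]$. It remains to show that $R_-=0$.

If not, there are homogeneous $\alpha,\beta\in R_-$ with $\alpha\wedge\beta=\sigma^n$. Give $t$ and $dt$ weight $1$. Then $\alpha$ and $\beta$ have only terms of odd weight, so their terms of weight $1$ define forms $\alpha_1,\beta_1$ on the total space of $L$. Locally $\sigma^n$ is a unit times $t\,dt\wedge dy$. Hence $\alpha_1\wedge\beta_1$ has no zeros outside the zero section.

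Take $z\in Z$ and $U=\Delta\cap B$ as in Lemma \ref{lem:tangent}. As $U$ is simply connected, we may lift $P|_U$ to $P'$. The bundle $L$ has degree $-1$ on the fibers, so $P|_U=\PP(V')$ for a rank two bundle $V'$ with tautological line bundle $L$. The total spaces of $L$ and $V'$ agree outside their zero sections. By Hartogs, $\alpha_1$ and $\beta_1$ extend to $V'$, and their product vanishes nowhere. They have weight $1$ under scaling, so along the zero section
$$\alpha_1=\sum_I s_I\wedge d\xi_I,\qquad\beta_1=\sum_J s'_J\wedge d\xi_J,$$
where the $\xi_i$ are coordinates on $\Delta$ and $s_I,s'_J\in H^0(U,V'^*)$.

Thus $\nu=\sum_I\pm s_I\wedge s'_{I^c}$ is a nowhere vanishing section of $\det V'^*$. The functions $\pm(s_I\wedge s'_{I^c})/\nu$ extend to $\Delta$ and their sum is $1$, so one of them is nonzero at $z$. After shrinking $\Delta$, the corresponding sections $s_I,s'_{I^c}$ trivialize $V'^*$ on $U$. This contradicts Lemma \ref{lem:tangent}. Hence $R=\C[\sigma]$, and the theorem is proved. \qed

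\end{document}
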